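\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Fb}{\bar F}

\begin{document}
\title{A Short Proof of the Equilibrium Theorem for the\\ LTE/Wi-Fi Coopetition Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu, Iosifidis, Huang, and Tassiulas introduced a second-price reverse auction in which an LTE provider buys the exclusive use of a channel from one of $K$ Wi-Fi access point owners (APOs). The auction has positive \emph{allocative externalities}, and their main theorem describes all of its symmetric Bayesian Nash equilibria. We give a short proof that covers every reserve rate and every bidder type. The key observation is that if a symmetric strategy overbids or underbids with positive probability, then with positive probability all APOs do so together, and one of them regrets it. What remains is one monotone equation. Since this equation has exactly one root, the uniqueness of the participation threshold, which the original analysis of the optimal reserve rate assumes, holds for every type distribution in the model.
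\end{abstract}

\section{Introduction}
\subsection{Motivations}
\IEEEPARstart{A}{n} LTE network and a Wi-Fi access point that share an unlicensed channel both lose throughput. Yu \emph{et al.} in \cite{YIHT} proposed to avoid this loss through a trade: one access point owner (APO) vacates its channel, and the LTE provider carries that APO's traffic. A second-price reverse auction with a reserve rate sets the terms. If nobody sells, the LTE network enters a random channel anyway, so every APO benefits when a rival sells.

The main theorem of \cite{YIHT} determines the symmetric equilibria of this auction. Low types bid truthfully, intermediate types pool at the reserve rate, and types above a threshold decline to sell. For the central range of reserve rates, the proof verifies this strategy in four cases and then excludes all others through seven lemmas. These lemmas prove that bids are monotone, locate the atoms of the bid distribution, and compute one-sided limits of the bidding function. The proofs for the three other ranges are omitted as similar.

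This leaves two questions: (1) \emph{Is there a direct reason for the form of the equilibrium?} (2) \emph{Can there be more than one threshold?} On the second, \cite{YIHT} proves uniqueness for two uniformly distributed types, tests other cases numerically, and adopts it as an assumption in general.

\subsection{Contributions}
We recall the model in Section~\ref{sec:model}, and state the results for the two stages of the auction in Sections~\ref{sec:II} and~\ref{sec:I}. The appendix contains complete proofs, which rely on no result from \cite{YIHT} or elsewhere in auction theory. Our contributions are the following.
\begin{itemize}
\item \emph{A short proof of the equilibrium theorem:} One deviation argument shows that bids and types agree almost surely once both are capped at the reserve rate. It needs no monotonicity, continuity, or analysis of atoms. Best responses then depend on a single number, the probability that a rival declines. Computing them proves existence and uniqueness together, and gives Theorems~1--5 of \cite{YIHT}.
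\item \emph{Uniqueness of the threshold:} We rewrite the binomial equation that defines the threshold so that it equates a product of two increasing factors to a constant. Assumption~1 of \cite{YIHT} therefore always holds.
\item \emph{The optimal reserve rate:} As a consequence, we obtain Theorem~6 of \cite{YIHT} without that assumption and without differentiating the threshold.
\end{itemize}

\subsection{Related Work}
The model, the form of the equilibrium, and the description of the optimal reserve rate are due to Yu \emph{et al.} \cite{YIHT}, whose proof is the only earlier one that we know. Jehiel and Moldovanu in \cite{JM} derived equilibria of second-price auctions with externalities, including the pooling at the reserve price that positive externalities cause. Bagwell \emph{et al.} in \cite{BMS} proved a uniqueness result for a two-bidder first-price auction with positive externalities.

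Several of our ingredients are classical. The dominance properties in Appendix~\ref{app:prelim} are Vickrey's argument \cite{V}. Without externalities, uniqueness is well understood: Blume and Heidhues in \cite{BH} found all equilibria of the second-price auction with independent private values and at least three bidders. Treating the decision to participate separately from the choice of bid is standard for auctions with participation costs, as in Tan and Yilankaya \cite{TY}. Our last step is the usual cutoff argument for volunteering games with private costs, as in Palfrey and Rosenthal \cite{PR}. The simplification over \cite{YIHT} comes from Lemma~\ref{lem:capped}, which reduces the auction to such a game, and from the product form (\ref{eq:tau}).

\section{System Model}\label{sec:model}
\subsection{Basic Settings}
There are $K\ge2$ APOs. The \emph{type} of an APO is its interference-free throughput, which only it knows. Types are independent and identically distributed, with a positive density on their range $[r_{\min},r_{\max}]$, where $0\le r_{\min}<r_{\max}$. We write $F$ for their distribution function on the real line, and $\Fb\triangleq1-F$.

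The interference-free throughput of the LTE provider is $R>0$. Sharing a channel multiplies the LTE throughput by $\delta\in(0,1)$ and the APO's throughput by $\eta\in(0,1)$. When the LTE provider picks a channel uniformly at random, each APO therefore keeps on average the fraction
\begin{equation}
\alpha\triangleq\frac{K-1+\eta}{K}
\end{equation}
of its throughput. Note that $K(1-\alpha)=1-\eta$.

\subsection{Second-Price Reverse Auction}
The LTE provider sets a reserve rate $C\ge0$ in Stage~I. In Stage~II, each APO either makes a \emph{numerical} bid in $[0,C]$ or declines by bidding $\N$, which we regard as larger than every number. The lowest numerical bid wins, with ties broken uniformly at random. The winner's users are served at its \emph{price}
\begin{equation}
P\triangleq\min\{C,\ \text{lowest rival bid}\}.
\end{equation}
We use this notation for losing APOs as well. If all APOs decline, the LTE provider shares a uniformly random channel.

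\subsection{Payoffs and Allocative Externalities}
The LTE provider earns $R$ minus the winner's price if there is a winner, and $\delta R$ otherwise.

An APO of type $r$ earns $P$ if it wins, $r$ if a rival wins, and $\alpha r$ if nobody wins. Given the rivals' bids, let $w(x)$ be its probability of winning with the numerical bid $x$. This is a non-increasing function of $x$. Averaged over the tie-breaking, the APO's payoff is
\begin{equation}\label{eq:payoff}
\begin{cases}
r+w(x)(P-r), & x\in[0,C],\\
r-(1-\alpha)r\,\mathbf 1\{\text{all rivals bid }\N\}, & x=\N.
\end{cases}
\end{equation}
The externality appears only in the second line.

\section{Stage II: APOs' Equilibrium Bidding Strategies}\label{sec:II}
We fix $C$ throughout this section. We first define the equilibrium and the threshold, and then state the main theorem.

\subsection{Definition of the Equilibrium}
\begin{definition}
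A strategy is a measurable map $b:[r_{\min},r_{\max}]\to[0,C]\cup\{\N\}$. It is a symmetric Bayesian Nash equilibrium (SBNE) if, for every type $r$, the bid $b(r)$ maximizes the expectation of (\ref{eq:payoff}) when all rivals use $b$.
\end{definition}

\subsection{The Participation Threshold}
For a type $r>C$ and $0<z\le\Fb(C)$, let
\begin{equation}\label{eq:Psi}
\Psi(r,z)\triangleq\Bigl(1-\frac Cr\Bigr)\sum_{j=0}^{K-1}\Bigl(\frac{\Fb(C)}{z}\Bigr)^{j},
\end{equation}
and let $\Psi(r,0)\triangleq\infty$. This function is strictly decreasing in $z$. It is strictly increasing in $r$ when $C>0$ and $z>0$. We will see that if each rival declines with probability $z$, then type $r$ prefers the bid $C$ to $\N$ exactly when $\Psi(r,z)<1-\eta$.

\begin{lemma}\label{lem:tau}
If $\alpha r_{\min}<C<r_{\max}$, then the equation
\begin{equation}\label{eq:tau}
\Psi\bigl(r,\Fb(r)\bigr)=1-\eta
\end{equation}
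has exactly one solution $\tau=\tau(C)$ in $(\max\{C,r_{\min}\},r_{\max})$.
\end{lemma}

In \cite{YIHT}, a threshold is any root in the same interval of
\begin{multline}\label{eq:old}
\sum_{n=1}^{K-1}\binom{K-1}{n}\bigl(F(r)-F(C)\bigr)^n\Fb(r)^{K-1-n}\,\frac{C-r}{n+1}\\
+\Fb(r)^{K-1}(C-\alpha r)=0.
\end{multline}
It is called $r_T(C)$ when $C\ge r_{\min}$, and $r_X(C)$ when $C<r_{\min}$. Equations (\ref{eq:tau}) and (\ref{eq:old}) are equivalent (Appendix~\ref{app:equiv}). Hence both thresholds equal $\tau(C)$, and Lemma~\ref{lem:tau} proves Assumption~1 of \cite{YIHT}.

\subsection{APOs' Equilibrium for Every Reserve Rate}
\begin{theorem}\label{thm:main}
A strategy $b$ is an SBNE if and only if it has the following form.

(a) When $C\le\alpha r_{\min}$: $b(r)=\N$ for all $r$, except that $b(r_{\min})$ is arbitrary if $C=\alpha r_{\min}$.

(b) When $\alpha r_{\min}<C<r_{\max}$:
\begin{equation}
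b(r)=\begin{cases}
\min\{r,C\}, & r<\tau(C),\\
C\text{ or }\N, & r=\tau(C),\\
\N, & r>\tau(C),
\end{cases}
\end{equation}
except that $b(r_{\min})$ may be any bid in $[0,r_{\min}]$ if $C\ge r_{\min}$.

(c) When $C\ge r_{\max}$: $b(r)=r$ for $r_{\min}<r<r_{\max}$, while $b(r_{\min})\in[0,r_{\min}]$ and $b(r_{\max})\in[r_{\max},C]\cup\{\N\}$.
\end{theorem}

Part (b) contains Theorems~1, 2, and~4 of \cite{YIHT}, and parts (a) and (c) are its Theorems~3 and~5.\footnote{The ranges of Theorems~1 and~3 of \cite{YIHT} overlap in the degenerate case $C=r_{\min}=0$. There (\ref{eq:old}) has no root in $(0,r_{\max})$, and the correct description is that of their Theorem~3, which is part (a).}

The proof has three steps. Lemma~\ref{lem:capped} shows that every SBNE satisfies $\min\{b(r),C\}=\min\{r,C\}$ for almost every $r$. Lemma~\ref{lem:br} finds the best responses of \emph{every} type to such a strategy, in terms of the probability $z$ of declining. Appendix~\ref{app:main} then determines $z$.

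The restriction to symmetric equilibria is needed. For example, if $\alpha r_{\max}<C<r_{\min}$, it is also an equilibrium for one APO always to bid $C$ while the others always decline.

\section{Stage I: LTE Provider's Reserve Rate}\label{sec:I}
\subsection{Payoff Maximization Problem}
By Theorem~\ref{thm:main}, all SBNEs under $C$ agree almost everywhere, so they give the LTE provider the same expected payoff $\bar\Pi(C)$. The provider maximizes $\bar\Pi(C)$ subject to the constraint that numerical equilibrium bids do not exceed $R$. As in the proof of \cite[Theorem~6]{YIHT}, this constraint disregards the free choices of the two endpoint types, which have probability zero. The feasible set is thus $[0,\max\{\alpha r_{\min},R\}]$ if $R<r_{\max}$, and $[0,\infty)$ otherwise.

\subsection{Optimal Reserve Rate}
\begin{theorem}\label{thm:reserve}
(a) If $(1-\delta)R\le\alpha r_{\min}$, the set of optimal reserve rates is $[0,\alpha r_{\min}]$.

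(b) If $(1-\delta)R>\alpha r_{\min}$, there is an optimal reserve rate in $(\alpha r_{\min},\min\{R,r_{\max}\}]$, and none in $[0,\alpha r_{\min}]$.
\end{theorem}

This is Theorem~6 of \cite{YIHT}, with its last two cases merged and with no additional assumption on $F$. The provider seeks a trade exactly when its gain $(1-\delta)R$ from a clear channel exceeds what the lowest type expects when nobody sells.

\section{Conclusion}
We proved the equilibrium theorem of \cite{YIHT} for all reserve rates by one argument. Symmetry and dominance fix the bids below the reserve rate, and the externality affects only the choice between bidding the reserve rate and declining. That choice is governed by a monotone equation. For every type distribution in the model, the SBNE is therefore unique apart from the bids of at most two types.

\appendices

\section{Proof of Lemma~\ref{lem:tau}}\label{app:tau}
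Here $C>0$. On the given interval, both factors of $\Psi(r,\Fb(r))$ are positive, continuous, and strictly increasing in $r$. Their product tends to $\infty$ at the right endpoint. At the left endpoint it tends to $0$ if $C\ge r_{\min}$, and otherwise to $K(1-C/r_{\min})<K(1-\alpha)=1-\eta$. So it takes the value $1-\eta$ exactly once.\qed

\section{Preliminary Lemmas}\label{app:prelim}
Two facts follow from (\ref{eq:payoff}), whatever the rivals bid.

(D1) \emph{If $r\le C$, bidding $r$ earns $\max\{r,P\}$, and no bid earns more.} Indeed, this bid wins when $P>r$ and loses to a rival when $P<r$.

(D2) \emph{If $r>C$, bidding $C$ is at least as good as any other numerical bid.} Indeed, $P-r<0$ and $w$ is non-increasing.

Call a strategy $b$ \emph{capped-truthful} if $\min\{b(r),C\}=\min\{r,C\}$ for almost every $r$. In other words, almost all types below $C$ bid their types, and almost all others bid $C$ or $\N$.

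\begin{lemma}\label{lem:capped}
Every SBNE is capped-truthful.
\end{lemma}
\begin{proof}
Suppose that $b$ is not capped-truthful. Any two distinct numbers are separated by a rational, so for some rational $t$ one of the sets
\begin{align*}
S_-&=\{r: b(r)<t<\min\{r,C\}\},\\
S_+&=\{r: r<t<\min\{b(r),C\}\}
\end{align*}
has positive probability. Call that set $S$. Consider the unilateral deviation in which an APO bids $\min\{r,C\}$ when its type $r$ lies in $S$, and follows $b$ otherwise. Types in $S_-$ make numerical bids and types in $S_+$ are below $C$, so by (D1) and (D2) the deviation never lowers the APO's payoff.

With positive probability, all $K$ types lie in $S$. On this event, at least one APO gains strictly by deviating:
\begin{itemize}
\item If $S=S_-$, all bids are below $t$, and $P<t<r$ for every APO. A lowest bidder has a chance of winning, so it earns less than $r$. By deviating, it loses and earns $r$.
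\item If $S=S_+$, all bids are above $t$, and $r<t<P$ for every APO. Since $K\ge2$, some APO is not sure to win, so it earns less than $P$. By deviating, it wins and earns $P$.
\end{itemize}
The expected gains from the $K$ unilateral deviations therefore have a positive sum. One of them is positive, so $b$ is not an SBNE.
\end{proof}

\begin{lemma}\label{lem:br}
Let the rivals use a capped-truthful strategy that bids $\N$ with probability $z$, so that $z\le\Fb(C)$.

(i) For a type $r\le C$, the bid $r$ is a best response. A lower bid is a best response if and only if $r=r_{\min}$. A higher bid, possibly $\N$, is a best response if and only if either $r=r_{\max}$, or $r=C$ and $Cz=0$.

(ii) For a type $r>C$, the bid $C$ is better than, as good as, or worse than $\N$ according as $\Psi(r,z)$ is less than, equal to, or greater than $1-\eta$. If $z<\Fb(C)$, the bid $C$ is strictly better than every lower bid.
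\end{lemma}
\begin{proof}
(i) By (D1), a bid $x$ is a best response exactly when it earns $\max\{r,P\}$ almost surely.

Let $x<r$. If $r>r_{\min}$, then with positive probability all rivals bid in $(\max\{x,r_{\min}\},r)$, and $x$ earns $P<r$. If $r=r_{\min}$, then almost surely $P\ge r$, so $x$ wins and earns the maximum.

Let $x>r$. If $r<\min\{C,r_{\max}\}$, then with positive probability all rivals bid in $(r,\min\{x,C,r_{\max}\})$, and $x$ earns $r<P$. If $r=r_{\max}$, then almost surely the rivals bid below $r$, so $x$ loses and earns the maximum. In the remaining case, $r=C$ and $x=\N$, and the expected shortfall is $(1-\alpha)Cz^{K-1}$.

(ii) Put $a=\Fb(C)>0$. Each rival bids $\N$ with probability $z$, bids $C$ with probability $a-z$, and otherwise bids less. Let $p$ be the probability that the bid $C$ wins. If all $K$ APOs use the rivals' strategy, the winning bid equals $C$ with probability $a^K-z^K$. By symmetry, this probability is also $K(a-z)p$. Hence
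\begin{equation}
p=\frac1K\sum_{j=0}^{K-1}a^jz^{K-1-j}>0.
\end{equation}
The formula also holds when $z=a$, since then $p=z^{K-1}$. The bid $C$ can win only at the price $C$, so by (\ref{eq:payoff}) its advantage over $\N$ is
\begin{equation}\label{eq:gain}
p\,(C-r)+(1-\alpha)rz^{K-1}.
\end{equation}
This is negative if $z=0$, and otherwise equals
\begin{equation}\label{eq:factor}
\frac{rz^{K-1}}{K}\bigl(1-\eta-\Psi(r,z)\bigr).
\end{equation}
Finally, if $z<a$, then with positive probability all rivals bid $C$. On that event, lowering the bid from $C$ raises the chance of winning at the price $C<r$ from $1/K$ to $1$. Together with (D2), this makes every lower bid strictly worse.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Let $b$ be either an SBNE or a strategy of the listed form. It suffices to show that, for every type, the best responses to $b$ are exactly the listed bids. In both cases $b$ is capped-truthful, by Lemma~\ref{lem:capped} or by inspection, so Lemma~\ref{lem:br} applies. Let $z$ be the probability that $b$ bids $\N$.

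(a) Every type with $\alpha r>C$ has
\[
\Psi(r,z)\ge K(1-C/r)>1-\eta,
\]
so its only best response is $\N$, by Lemma~\ref{lem:br}(ii) and (D2). This covers all types except $r_{\min}$ when $C=\alpha r_{\min}$. In particular $z=1$, and the exceptional type earns $C=\alpha r_{\min}$ from every bid.

(b) Put $z^*=\Fb(\tau)$. Then $0<z^*<\Fb(C)$ and $\Psi(\tau,z^*)=1-\eta$. A listed strategy has $z=z^*$. So does an SBNE, because either strict inequality contradicts itself:
\begin{itemize}
\item If $z<z^*$, every type $r>\tau$ has $\Psi(r,z)>1-\eta$ and so bids $\N$. Thus $z\ge z^*$.
\item If $z>z^*$, every type $r\in(C,\tau)$ has $\Psi(r,z)<1-\eta$ and so makes a numerical bid, as do almost all types below $C$. Thus $z\le z^*$.
\end{itemize}
Now $Cz>0$, $z<\Fb(C)$, and $\Psi(r,z)-(1-\eta)$ has the sign of $r-\tau$. Lemma~\ref{lem:br} therefore gives exactly the listed bids, by part (i) for $r\le C$ and by part (ii) for $r>C$.

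(c) Every type satisfies $r\le C$, and $r=C$ forces $r=r_{\max}$. The claim is then Lemma~\ref{lem:br}(i).\qed

\section{Equivalence of (\ref{eq:tau}) and (\ref{eq:old})}\label{app:equiv}
Conditioning on the number $n$ of rivals who bid $C$ gives a second expression for the probability $p$ above:
\[
p=\sum_{n=0}^{K-1}\binom{K-1}{n}\frac{(a-z)^nz^{K-1-n}}{n+1}.
\]
Take $z=\Fb(r)>0$, so that $a-z=F(r)-F(C)$. Then (\ref{eq:gain}) is the left side of (\ref{eq:old}), and by (\ref{eq:factor}) it vanishes exactly when (\ref{eq:tau}) holds.\qed

\section{Proof of Theorem~\ref{thm:reserve}}
Put $g=(1-\delta)R$. Extend $\tau$ by setting $\tau(C)=r_{\min}$ for $C\le\alpha r_{\min}$ and $\tau(C)=r_{\max}$ for $C\ge r_{\max}$. Let $r_{(1)}\le r_{(2)}$ be the two lowest types. By Theorem~\ref{thm:main}, almost surely there is a winner exactly when $r_{(1)}<\tau(C)$, and its price is $\min\{C,r_{(2)}\}$. Thus
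\[
\bar\Pi(C)=\delta R+\mathbb E\bigl[(g-\min\{C,r_{(2)}\})\,\mathbf 1\{r_{(1)}<\tau(C)\}\bigr].
\]
The expectation is zero for $C\le\alpha r_{\min}$ and constant for $C\ge r_{\max}$. For $C>\alpha r_{\min}$, there is a winner with positive probability, and its price lies in $(\alpha r_{\min},C]$ almost surely. The expectation is then negative if $g\le\alpha r_{\min}$, which proves (a), and positive if $C<g$.

In case (b), we have $R>g>\alpha r_{\min}$. The problem therefore reduces to the feasible interval $[0,\min\{R,r_{\max}\}]$, on which the expectation takes a positive value. It remains to show that the maximum is attained, and for this we check that $\bar\Pi$ is continuous.

Fix $r\in(r_{\min},r_{\max})$, and use formula (\ref{eq:Psi}) to regard $\Psi(r,\Fb(r))-(1-\eta)$ as a continuous function of $C\in[0,\infty)$. It has the sign of $r-\tau(C)$: it is positive for $C\le\alpha r_{\min}$, it is negative for $C\ge r$, and Appendix~\ref{app:tau} covers the values in between. Hence $\mathbf 1\{r_{(1)}<\tau(C)\}$ is almost surely constant near any given $C_0$, because $r_{(1)}=\tau(C_0)$ has probability zero. Bounded convergence gives the continuity of $\bar\Pi$.\qed

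\end{document}
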